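\documentclass[pra,aps,amsmath,amssymb,onecolumn]{revtex4-2}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\begin{document}

\title{Sharp time bound for adiabatic following in an accelerated optical lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Accelerated optical lattices move atoms in transport experiments and interferometers, and it matters how long an atom stays in the instantaneous ground state. A two-state approximation by Yin \emph{et al.} gives a time $\tau\propto(aV_0)^{-1/2}$ for acceleration $a$ and depth $V_0$. We determine this time for the full Hamiltonian. For every depth and every motion with nondecreasing velocity, we prove upper and lower bounds on the nonadiabatic amplitude that agree up to absolute constants. While the lattice moves little during one inverse gap, the amplitude is comparable to that displacement times the momentum spread of the ground state. In a shallow lattice, the survival probability is a product of two-state probabilities over all Bragg orders, with an error of the order of the depth, uniformly in time and in the motion. For constant acceleration we obtain asymptotically exact time bounds. They scale as $a^{-1}$ for small $a$, grow as $V_0^{1/4}$ in a deep and slow lattice, and become infinite in a sufficiently shallow lattice above a sharp threshold acceleration. The time $\tau$ is the correct scale in only one of these regimes.
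\end{abstract}
\maketitle

\section{INTRODUCTION}

A particle in a periodic potential responds to a constant force by oscillating within a band and tunneling between bands, as Bloch and Zener predicted \cite{Bloch,Zener}. Cold atoms made both effects directly visible, because a chirped standing wave is a defect-free lattice with a controllable acceleration \cite{BenDahan,Wilkinson,Tayebirad}.

Such lattices now transfer large momenta in atom interferometers. The loss after many Bloch periods is described by Wannier-Stark resonances \cite{Nenciu,Gluck,Fitzek} and, for a modulated acceleration, by Floquet states \cite{Alibabaei}. A different question is how long an atom remains in the instantaneous ground state once the lattice starts to move. Yin \emph{et al.} \cite{Yin} measured this population and proposed the time bound
\begin{equation}\label{tau}
t\ll\tau=\sqrt{\frac{8E_r}{V_0k_La}},
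\end{equation}
where $k_L$ is the laser wave number and $E_r$ the recoil energy. They kept two momentum states and applied a criterion of Comparat \cite{Comparat}. This gives no error estimate, and it does not show that adiabaticity fails after $\tau$.

General theory does not settle the question. Adiabatic theorems \cite{Jansen,Comparat,Cunningham} bound the error only from above. Comparat's criterion, evaluated in the instantaneous eigenbasis, restricts the lattice velocity. That condition already indicates an $a^{-1}$ scaling at small $a$, but it is not necessary. Speed-limit inequalities \cite{Lychkovskiy,Chen} are two-sided, but here they are informative only up to times of the order of the inverse gap.

Here we obtain a necessary and sufficient condition, Eq.~\eqref{complete}, for all depths and all motions with nondecreasing velocity. It rests on the two-sided inequality \eqref{main} and the all-time product formula \eqref{product}. For constant acceleration it replaces Eq.~\eqref{tau} by Eq.~\eqref{law} and Table~\ref{tab}. First-order amplitudes for moving potentials are standard \cite{Niu,Reichle}, and so is the picture of successive resonances as independent crossings \cite{Brundobler,Malinovsky}. Infinitely many crossings were treated rigorously in the slow limit in Ref.~\cite{Joye}. What is new, to our knowledge, is control from both sides that is uniform in the depth, the motion and the time.

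Section~\ref{sec2} sets up the model and derives the two-sided inequality. Section~\ref{sec3} treats escape through Bragg resonances. Section~\ref{sec4} solves the case of constant acceleration, Sec.~\ref{sec5} compares the result with $\tau$, and Sec.~\ref{sec6} concludes.

\section{The time bound of adiabatic evolution}\label{sec2}
\subsection{Theoretical Model}

We measure lengths in $1/k_L$, energies in $E_r=\hbar^2k_L^2/2m$ and times in $\hbar/E_r$. A noninteracting atom in a lattice at position $X(t)$ then has the Hamiltonian
\begin{equation}
H(t)=p^2+V(x-X(t)),\qquad V(x)=s\sin^2x,\qquad s=V_0/E_r>0 .
\end{equation}
The velocity $v=\dot X$ is continuous, piecewise smooth and nondecreasing, with $X=v=0$ for $t\le0$. Constant acceleration means $v=\alpha t$ with $\alpha=\hbar^2k_La/E_r^2$. In that case the Bloch period is $T_B=4/\alpha$, and $\tau=\sqrt{8/(s\alpha)}$.

As in Ref.~\cite{Yin}, the quasimomentum is zero, so wave functions have period $\pi$. Let $E_0<E_1<\cdots$ and $u_0,u_1,\dots$ be the eigenvalues and eigenstates of $H_0=p^2+V$. Put $\Delta_n=E_n-E_0$, $\Delta=\Delta_1$, $K=H_0-E_0$ and $Q=1-|u_0\rangle\langle u_0|$. The atom starts in $u_0$. After a translation by $X(t)$ and removal of a phase, its state obeys
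\begin{equation}\label{eom}
i\dot\psi=(K-vp)\psi,\qquad\psi(0)=u_0 .
\end{equation}
The instantaneous S-band population is $P_S=|\ip{u_0}{\psi}|^2$. We define the nonadiabatic amplitude, its running maximum, and the time bound at tolerance $\epsilon$ by
\begin{equation}
\theta=\sqrt{1-P_S}=\|Q\psi\|,\qquad \Theta(T)=\max_{t\le T}\theta(t),\qquad T_\epsilon=\inf\{t:\theta(t)^2>\epsilon\}.
\end{equation}
They will be compared with the recent displacement of the lattice,
\begin{equation}
D(t)=X(t)-X(t-2/\Delta),
\end{equation}
which is nondecreasing in $t$. Throughout, $c$, $C$ and the constants in $O(\cdot)$ are absolute, and $f\asymp g$ means $cg\le f\le Cg$.

We repeatedly compare $\psi$ with a reference state $\chi(t)$ satisfying $\chi(0)=\psi(0)$. For any real $\nu(t)$, Duhamel's formula gives
\begin{equation}\label{duh}
\big\|e^{i\int_0^t\nu}\psi(t)-\chi(t)\big\|\le\int_0^t\|R\|\,dt',\qquad R=i\dot\chi-(K-vp-\nu)\chi .
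\end{equation}
If $\chi$ is normalized, $\nu$ can cancel the component of $R$ along $\chi$. The right side then bounds the distance $(1-|\ip{\chi}{\psi}|^2)^{1/2}$, which obeys the triangle inequality. This is a standard form of the speed limit \cite{Pfeifer,Ilin}.

\subsection{Properties of the Static Lattice}

Define
\begin{equation}
w=pu_0,\qquad\sigma=\|w\|,\qquad\kappa=\sqrt{E_1},\qquad r=\frac{\|Kw\|}{\sigma\Delta}.
\end{equation}
Here $w\perp u_0$, and $\sigma$ is the momentum spread of the ground state. Since $p^2\le K+E_0$, and $K\ge\Delta$ on the excited states, every $\phi\perp u_0$ obeys
\begin{equation}\label{rel}
\|p\phi\|\le\frac\kappa\Delta\|K\phi\|,\qquad|\ip{\phi}{p\phi}|\le\frac\kappa\Delta\ip{\phi}{K\phi}.
\end{equation}
We also need the following bounds at every depth:
\begin{equation}\label{const}
\sigma\le\frac\kappa2,\qquad1\le r\le\frac{4+2E_0}{\Delta}\le\frac94,\qquad\|pw\|\le\|H_0^{1/2}w\|\le\frac32\kappa\sigma .
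\end{equation}

To prove them, put $\varphi=-u_0'/u_0$ on $[0,\pi/2]$. It vanishes at both ends and satisfies $\varphi'=\varphi^2+E_0-V$. It is nonnegative, because $E_0-V$ changes sign once. The difference $\rho=\varphi-\sqrt s\sin x$ obeys
\[
\rho'-(\varphi+\sqrt s\sin x)\rho=E_0-\sqrt s\cos x .
\]
The right side is increasing, while $\rho(0)=0$ and $\rho(\pi/2)<0$. An integrating factor therefore gives $E_0<\sqrt s$ and $\rho\le0$. Thus $\varphi^2\le V$, which implies $\varphi\le E_0x$. It also implies $\sigma^2=\langle\varphi^2\rangle\le\langle V\rangle=E_0-\sigma^2$, with averages taken in $u_0$.

The operator $\mathcal M=-\partial_x^2+2\varphi\partial_x$ satisfies $\mathcal M\varphi=V'=s\sin2x$ and
\[
\mathcal M\sin2x=4\sin2x+4\varphi\cos2x\le(4+2E_0)\sin2x .
\]
The maximum principle gives $V'\le(4+2E_0)\varphi$. As $w=i\varphi u_0$ and $Kw=iV'u_0$, we obtain $r\Delta\le4+2E_0$.

The state $u_1$ is odd \cite{DLMF}, so $E_1$ is the lowest Dirichlet eigenvalue on $(0,\pi/2)$. Take $f=\sin2x\,e^{\lambda\cos2x}$ with $4\lambda=\sqrt{s+9}-3$. Then $H_0f/f=4+12\lambda+4\lambda^2(1-\cos2x)^2$. Pairing with $u_1$ on this interval gives $E_1\ge3\sqrt{s+9}-5$. By the Cauchy-Schwarz inequality,
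\[
2\sqrt s+5\le3\sqrt{s+9},\qquad17\sqrt s+61\le27\sqrt{s+9}.
\]
Hence $E_1\ge2E_0$ and $9E_1\ge17E_0+16$, which give the first two parts of Eq.~\eqref{const}. The third follows from $\ip{w}{H_0w}\le(r\Delta+E_0)\sigma^2\le r\kappa^2\sigma^2$.

The standard Mathieu asymptotics \cite{DLMF} are
\begin{equation}\label{limits}
\begin{array}{llll}
\Delta\to4,&\kappa\to2,&\sigma^2\simeq s^2/32&\quad(s\to0),\\
\Delta\simeq2\sqrt s,\quad&\kappa^2\simeq3\sqrt s,\quad&\sigma^2\simeq\sqrt s/2&\quad(s\to\infty).
\end{array}
\end{equation}
By Eq.~\eqref{const}, $r\to1$ in both limits. By continuity, $\sigma/\kappa\asymp\min(1,s)$.

\subsection{The Adiabatic Condition}

We begin with sufficiency. Suppose $\delta=\kappa v/\Delta<1$. By Eq.~\eqref{rel} and the min-max principle, $K-vp$ has a lowest eigenvalue $\mu\le0$, and its next eigenvalue is at least $(1-\delta)\Delta$. Write its ground state as $u_0+\phi_v$ with $\phi_v\perp u_0$, and let $\hat u_v$ be the normalized vector. Then
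\begin{equation}\label{phi}
(K-\mu-vQp)\phi_v=vw,\qquad\mu=-v\ip{w}{\phi_v}.
\end{equation}
For $\phi\perp u_0$, Eq.~\eqref{rel} gives $\|(K-\mu-vQp)\phi\|\ge(1-\delta)\|K\phi\|$. Therefore
\begin{equation}\label{gs}
\|K\phi_v\|\le\frac{\sigma v}{1-\delta},\qquad\|p\hat u_v\|\le\frac{\sigma}{1-\delta},\qquad\|\partial_v\hat u_v\|\le\frac{\sigma}{\Delta(1-\delta)^2}.
\end{equation}
The last bound is the second one divided by the gap.

Fix $t$ with $\kappa D(t)<2$. Put $t_1=t-2/\Delta$, $v_1=v(t_1)$ and $\delta_1=\kappa v_1/\Delta$. Monotonicity gives $\delta_1\le\kappa D(t)/2$. We let the reference state follow $\hat u_{v}$ until $t_1$ and then freeze it. The first stage contributes at most
\[
\int_0^{v_1}\|\partial_v\hat u_v\|\,dv\le\frac{\sigma v_1}{\Delta(1-\delta_1)}
\]
to Eq.~\eqref{duh}. The second contributes at most $\sigma(1-\delta_1)^{-1}\int_{t_1}^t(v-v_1)\,dt'$. The distance from $\hat u_{v_1}$ to $u_0$ is at most $\|\phi_{v_1}\|\le\sigma v_1/[\Delta(1-\delta_1)]$. These three terms add up to $\sigma D(t)/(1-\delta_1)$.

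For necessity, put $c_0=\ip{u_0}{\psi}$, $c_w=\ip{w}{\psi}$ and $\phi=Q\psi$. Equation~\eqref{eom} gives the exact identity
\begin{equation}\label{ident}
i\frac{d}{dt}(\bar c_0c_w)=\bar c_0\ip{Kw}{\phi}-vJ,\qquad J=\sigma^2|c_0|^2-|c_w|^2+\bar c_0\ip{pw}{\phi}.
\end{equation}
Using $|c_w|\le\sigma\theta$, $|c_0|^2+\theta^2=1$ and Eq.~\eqref{const}, we find
\[
\operatorname{Re}J\ge\sigma^2-\theta\big(2\sigma^2\theta+|c_0|\,\|pw\|\big)\ge\sigma^2-\theta\sqrt{4\sigma^4+\|pw\|^2}\ge\sigma^2-2\kappa\sigma\theta .
\]
Integrate the real part of Eq.~\eqref{ident} over $[\max(0,T-2/\Delta),T]$. The end points contribute at most $2\sigma\Theta$, and the term with $Kw$ at most $2r\sigma\Theta$. Thus $D(\sigma-2\kappa\Theta)\le(2+2r)\Theta$.

Together, the two arguments prove
\begin{equation}\label{main}
\boxed{\ \frac{\sigma D(T)}{2+2r+2\kappa D(T)}\ \le\ \Theta(T)\ \le\ \frac{\sigma D(T)}{1-\kappa D(T)/2}\ }
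\end{equation}
where $2+2r\le13/2$. The lower bound always holds, and the upper bound holds for $\kappa D<2$. The coefficient of $\sigma D$ in the upper bound is optimal, since $\theta\simeq\sigma X$ at short times. For $s\gtrsim1$, the evolution is therefore adiabatic if and only if $D\ll1/\sigma$.

\section{Escape through Bragg resonances}\label{sec3}

For $\kappa D\ge1$, Eq.~\eqref{main} gives $\Theta\ge c\min(1,s)$. Only a shallow lattice can still be adiabatic there. In this section $s\le s_0$, where $s_0$ is a sufficiently small absolute constant.

\subsection{Two-State Reduction at Every Order}

Up to a scalar, $K-vp$ equals the Bloch Hamiltonian
\[
h(q)=(p-q)^2-\tfrac s2\cos2x,\qquad q=v/2 .
\]
Its eigenvalues are the bands $e_1(q)\le e_2(q)\le\cdots$. Let $|m\rangle$ be the plane wave with $p=2m$. The states $|0\rangle$ and $|n\rangle$ are resonant at $q=n$, and we call $|q-n|\le1/2$ zone $n$. In this zone we define
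\begin{equation}\label{omega}
\gamma_n=\frac{e_{n+1}(n)-e_n(n)}2,\qquad\omega_n(q)=\operatorname{sgn}(q-n)\sqrt{\tfrac14[e_{n+1}(q)-e_n(q)]^2-\gamma_n^2}.
\end{equation}
All gaps are open \cite{DLMF}, so $\gamma_n>0$. Primes in this section denote $q$ derivatives.

First we separate the resonant pair from the other bands. In zone $n\ge0$, take $j=n\pm1\ge1$. Every $|2m-q|$ differs from $j$ by at least $1/2$. Hence $G=[(p-q)^2-j^2-iy]^{-1}$ satisfies
\[
\|G\|\le(j^2/4+y^2)^{-1/2},\qquad\|(p-q)G\|\le2,\qquad\|G'\|\le4\|G\| .
\]
The projector on the lowest $j$ bands is $\Pi_j=\frac12-\frac1{2\pi}\,\mathrm{p.v.}\!\int(h-j^2-iy)^{-1}dy$. In its expansion in $s$, the zeroth term $\Pi_j^0$ is constant in the zone. The term of order $k\ge1$ is bounded by $(s/j)^k$, and its derivative by $4(k+1)(s/j)^k$.

For $k=1$ we need a better bound on the derivative. This term connects only the two pairs of neighboring plane waves that straddle the energy $j^2$. Its elements are $s/4$ divided by an energy difference of modulus at least $j$ and slope $\pm4$. Consequently,
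\begin{equation}\label{proj}
\|\Pi_j-\Pi_j^0\|=O(s/j),\qquad\|\Pi_j'\|=O(s/j^2).
\end{equation}
For $n\ge1$, the projector $\Pi=\Pi_{n+1}-\Pi_{n-1}$, with $\Pi_0=0$, has rank two. It is close to the projector on $|0\rangle$ and $|n\rangle$. Also $\|(p-q)\Pi\|=O(n)$, because $(p-q)^2\le h+s/2$.

At $q=n$, the reflection $m\to n-m$ commutes with $h$ and reverses $p-n$. The pair thus consists of even and odd real eigenvectors $f_\pm=(|0\rangle\pm|n\rangle)/\sqrt2+O(s/n)$. The $m=0$ component of the eigenvalue equation is $(n^2-e)\langle0|f\rangle=\frac s4(\langle1|f\rangle+\langle-1|f\rangle)$. It gives
\begin{equation}\label{gam}
\gamma_1=s/4+O(s^2),\qquad\gamma_n=O(s^2/n)\quad(n\ge2).
\end{equation}

Set $\chi=(f_++f_-)/\sqrt2$ and $\zeta=\pm(f_+-f_-)/\sqrt2$, with the sign chosen so that $\ip{\chi}{h\zeta}=\gamma_n$. Extend both vectors through the zone by Kato's parallel transport \cite{Kato}, $\chi'=\Pi'\chi$ and $\zeta'=\Pi'\zeta$. They remain a real orthonormal basis of the pair. Their derivatives are $O(s/n^2)$ and orthogonal to the pair.

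In this basis, let the traceless part of $h$ have diagonal elements $\pm h_z$ and off-diagonal element $h_x$. Then
\[
h_x'=-2\ip{\chi}{(p-q)\zeta},\qquad h_z'=\ip{\zeta}{(p-q)\zeta}-\ip{\chi}{(p-q)\chi}.
\]
Differentiating again gives $h_x'',h_z''=O(s/n)$. At $q=n$ the reflection gives $h_z=h_x'=0$, and $\chi=|0\rangle+O(s/n)$ gives $h_z'=2n+O(s)$. With $\xi=q-n$, it follows that
\[
h_x-\gamma_n=O(s\xi^2/n),\qquad h_x'=O(s|\xi|/n),\qquad h_z'=2n[1+O(s)].
\]
Since $\varrho^2:=h_z^2+h_x^2=\omega_n^2+\gamma_n^2$, we obtain
\begin{equation}\label{slope}
\omega_n=2n\xi\,[1+O(s)],\qquad\omega_n'=2n\,[1+O(s)].
\end{equation}

It remains to make the coupling constant. The angle $\beta=\arg(h_z+ih_x)-\arg(\omega_n+i\gamma_n)$ vanishes at $\xi=0$ and obeys
\[
\varrho^2\beta'=h_zh_x'-(h_x-\gamma_n)h_z'+\gamma_n(\omega_n'-h_z').
\]
The first two terms are $O(s\xi^2)=O(s\varrho^2/n^2)$. For the third, we have
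\[
h_z-\omega_n=\frac{\gamma_n^2-h_x^2}{h_z+\omega_n}=O\Big(\frac{s\varrho|\xi|}{n^2}\Big),\qquad
\omega_n'-h_z'=\frac{(h_z-\omega_n)h_z'+h_xh_x'}{\omega_n}=O\Big(\frac{s\varrho}{n^2}\Big).
\]
Hence $\beta'=O(s/n^2)$. A rotation by $\beta/2$ produces an orthonormal basis $\chi_n,\zeta_n$ in which, up to a scalar,
\begin{equation}\label{two}
h|_{\rm pair}=\begin{pmatrix}\omega_n&\gamma_n\\ \gamma_n&-\omega_n\end{pmatrix},\qquad\chi_n=|0\rangle+O(s/n),\qquad\|\chi_n'\|+\|\zeta_n'\|=O(s/n^2).
\end{equation}

\subsection{The Product Formula}

Let $(A_n,B_n)$ equal $(1,0)$ until the lattice enters zone $n$. Inside the zone, let it evolve with the matrix in Eq.~\eqref{two} at $q=v(t)/2$. Afterwards, keep it fixed. We claim that, in zone $n\ge1$,
\begin{equation}\label{ansatz}
\psi=\eta\,(A_n\chi_n+B_n\zeta_n)+\psi_-+O\Big(s\sum_{k\le n}k^{-2}\Big),\qquad|\eta|^2=\prod_{k<n}|A_k|^2,
\end{equation}
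where $\psi_-$ lies in the lowest $n-1$ bands and $\|\psi_-\|^2=1-|\eta|^2$.

The proof is by induction. For the exact propagator $U$,
\begin{equation}\label{leak}
\frac{d}{dt}U^\dagger\Pi_jU=\dot q\,U^\dagger\Pi_j'U .
\end{equation}
In zone $0$, Eqs.~\eqref{proj} and \eqref{leak} keep the atom in the lowest band up to $O(s)$. Thus it enters zone $1$ in the state $\chi_1$, up to a phase and an error $O(s)$.

Within zone $n$, the two-state term with its dynamical phase solves Eq.~\eqref{eom} up to a residual $\dot q\,O(s/n^2)$. By Eq.~\eqref{leak}, the evolved $\psi_-$ stays within $O(s/n^2)$ of a vector of the same norm in the lowest $n-1$ bands. Both estimates use $\int|\dot q|\,dt\le1$, which holds however long the lattice spends in the zone.

At the border $q=n+1/2$, the mixing angles of zones $n$ and $n+1$ are $O(s/n^2)$, by Eqs.~\eqref{gam} and \eqref{slope}. To this accuracy and up to signs, $\chi_n$ and $\chi_{n+1}$ both equal the eigenvector of band $n+1$, and $\zeta_n$ equals that of band $n$. The term with $B_n$ therefore joins $\psi_-$, and Eq.~\eqref{ansatz} holds in the next zone.

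The errors are summable, and $\chi_n=u_0+O(s)$. We conclude that, for every admissible motion and all $t$,
\begin{equation}\label{product}
\boxed{\ \Big|\sqrt{1-P_S(t)}-\Big(1-\prod_{n\ge1}|A_n(t)|^2\Big)^{1/2}\Big|\le Cs\ }
\end{equation}
To leading order in $s$, the first factor is the two-state model of Ref.~\cite{Yin}.

Let $Y(T)$ be the maximum over $t\le T$ of the second square root. Equations~\eqref{main} and \eqref{product} give the complete condition
\begin{equation}\label{complete}
\Theta(T)\asymp\begin{cases}\sigma D(T),&\kappa D(T)\le1,\\ s+Y(T),&\kappa D(T)>1,\ s\le s_0,\\ 1,&\kappa D(T)>1,\ s>s_0.\end{cases}
\end{equation}
In the middle case we combined $|\Theta-Y|\le Cs$ with $\Theta\ge cs$.

The factors can be bounded without solving the two-state equations. Define the dwell time $\ell_n$ as the supremum of the lengths $\ell$ of subintervals of $[0,T]$ on which the lattice is in zone $n$ and $|\omega_n|\le1/\ell$.

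For $\ell>\ell_n$, let a reference state follow the eigenvector nearest to $(1,0)$ while $|\omega_n|>1/\ell$, and hold it at $(1,0)$ in between. This eigenvector is within an angle $\gamma_n\ell/2$ of $(1,0)$, and it turns monotonically on each side of the resonance. The reference path, from $(1,0)$ and back, thus has length at most $2\gamma_n\ell$. While it is held, the residual is $\gamma_n$ for a time less than $\ell$. Hence $|B_n|\le3\gamma_n\ell_n$.

Conversely, integrate
\[
i\frac{d}{dt}(\bar A_nB_n)=\gamma_n(1-2|B_n|^2)-2\omega_n\bar A_nB_n
\]
over an interval of length $\ell$ on which $|\omega_n|\le1/\ell$. With $b=\max|B_n|$, this gives $\gamma_n\ell(1-2b^2)\le4b$. Therefore
\begin{equation}\label{dwell}
\min\Big(\frac12,\frac18\max_n\gamma_n\ell_n\Big)\le Y(T)\le3\Big(\sum_n\gamma_n^2\ell_n^2\Big)^{1/2}.
\end{equation}

\section{Results for constant acceleration}\label{sec4}
\subsection{The Instantaneous Band Population}\label{sec4A}

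Now let $v=\alpha t$. Then $D=\alpha t^2/2$ for $t\le2/\Delta$, and $D=(2\alpha/\Delta)(t-1/\Delta)$ afterwards. The first-order excited amplitude is
\begin{equation}
\psi_1=i\int_0^te^{-iK(t-t')}v(t')w\,dt'=vK^{-1}w+y,\qquad y=i\alpha(1-e^{-iKt})K^{-2}w .
\end{equation}
Its norm $L=\|\psi_1\|$ is given by
\begin{equation}\label{L}
L(t)^2=\alpha^2\sum_{n\ge1}\frac{|\ip{u_n}{pu_0}|^2}{\Delta_n^4}F(\Delta_nt),\qquad F(z)=(1-\cos z)^2+(z-\sin z)^2 .
\end{equation}
It is strictly increasing, since $F'=2z(1-\cos z)$. Project $i\dot\psi_1=K\psi_1-vw$ on $w$ and integrate as for Eq.~\eqref{ident}. This gives $\sigma D\le(2+2r)L$.

We now bound the error of this approximation when $\kappa D(t)\le1/4$. For $t\le2/\Delta$, take $\chi=u_0+\psi_1$ in Eq.~\eqref{duh}. The residual is $vp\psi_1$, and $\|p\psi_1\|\le X\|H_0^{1/2}w\|\le\frac32\kappa\sigma X$. Hence $|\theta-L|\le\frac34\kappa\sigma D^2$.

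For $t\ge2/\Delta$ we have $v/\Delta\le D$, so $\delta\le1/4$ up to time $t$. Let primes denote $v$ derivatives. Equations~\eqref{const}, \eqref{phi} and \eqref{gs} give $|\mu|\le\delta\Delta/12$ and $|\mu'|\le\|p\hat u_v\|\le2\kappa/3$. Thus
\[
\|(\mu+vp)\phi\|\le\tfrac{13}{12}\delta\|K\phi\|\quad(\phi\perp u_0),\qquad\|(\mu'+p)\phi_v\|\le\tfrac{20}9\delta\sigma .
\]
Differentiating Eq.~\eqref{phi} gives $(K-\mu-vQp)\phi_v'=w+Q(\mu'+p)\phi_v$. It follows that $\|K\phi_v'\|\le\frac{56}{27}\sigma$, and then that $\|K\phi_v'-w\|\le\frac92\delta\sigma$. Integrating in $v$, we get $\|\phi_v-vK^{-1}w\|\le\frac94\delta\sigma v/\Delta$.

Take $\chi=u_0+\phi_v+y$ and $\nu=\mu$. The residual is
\[
R=i\alpha(\phi_v'-K^{-1}w)+(\mu+vp)y .
\]
Since $\|Ky\|\le2\alpha\sigma/\Delta$, we have $\|R\|\le\frac{20}3\alpha\delta\sigma/\Delta$. Its time integral is at most $\frac{10}3\delta\sigma v/\Delta$. Finally, $\delta v/\Delta\le\kappa D^2$. In both time ranges, therefore,
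\begin{equation}\label{err}
|\theta(t)-L(t)|\le6\kappa\sigma D^2\le39\,\kappa D\,L(t)\qquad(\kappa D\le1/4).
\end{equation}
The relative error is uniform in depth and acceleration, and it has no term that grows with time at fixed $D$.

For $s\le s_0$ we can also follow the atom through the resonances. Equation~\eqref{slope} gives $\dot\omega_n=n\alpha[1+O(s)]$, so $\ell_n\le2/\sqrt{n\alpha}$. For $\alpha\le2$, the interval of length $(2\alpha)^{-1/2}$ ending at $T_B/2$ is admissible in the definition of $\ell_1$. Equations~\eqref{gam}, \eqref{product} and \eqref{dwell} then give
\begin{equation}\label{shallow}
\Theta(\infty)\le Cs\,(1+\alpha^{-1/2}),\qquad\Theta(T_B/2)\ge c\min(1,s\alpha^{-1/2})-Cs .
\end{equation}
The second bound is trivial for $\alpha>2$.

The first bound has a sharp form when $\alpha\to0$ and $s^2/\alpha\to0$. Put $u=\sqrt\alpha\,(t-T_B/2)$, so that $\omega_1=\sqrt\alpha\,u[1+O(s)]$. By the eigenvector argument above, $|B_1|$ changes by $O(\gamma_1/(u_*\sqrt\alpha))$ while $|u|>u_*$. For $|u|\le u_*$, first-order perturbation theory in $\gamma_1/\sqrt\alpha$ applies. The orders $n\ge2$ add $O(s^2/\sqrt\alpha)$ to $\theta$. Letting $u_*$ grow slowly, we find, uniformly in time,
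\begin{equation}\label{fresnel}
\theta=\frac{s}{4\sqrt\alpha}\big[\mathcal F(u)+o(1)\big],\qquad\mathcal F(u)=\Big|\int_{-\infty}^ue^{iz^2}dz\Big| .
\end{equation}
The maximum $\mathcal F_{\max}^2\approx1.37\pi$ is the familiar Fresnel overshoot of a weak Landau-Zener transition \cite{Vitanov}.

\subsection{The Time Bound}

Put $D_\epsilon=\min(\sqrt\epsilon/\sigma,1/\kappa)$. For all $s$ and $\alpha$, and all $\epsilon$ below an absolute constant, the time bound is
\begin{equation}\label{law}
\boxed{\ \begin{array}{ll}
T_\epsilon\asymp\sqrt{D_\epsilon/\alpha}+\Delta D_\epsilon/\alpha\quad&\text{if }s(1+\alpha^{-1/2})\ge C\sqrt\epsilon,\\[4pt]
T_\epsilon=\infty&\text{if }s(1+\alpha^{-1/2})\le c\sqrt\epsilon .
\end{array}\ }
\end{equation}
The second line follows from Eq.~\eqref{shallow}. For the first, note that $D(t)=d$ at $t\asymp\sqrt{d/\alpha}+\Delta d/\alpha$. The upper bound in Eq.~\eqref{main} gives
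\begin{equation}\label{Dlow}
D(T_\epsilon)\ge\frac{\sqrt\epsilon}{\sigma+\kappa\sqrt\epsilon/2}\ge\frac23D_\epsilon .
\end{equation}
If $\sigma\ge4\kappa\sqrt\epsilon$, the lower bound in Eq.~\eqref{main} gives $D(T_\epsilon)\le13D_\epsilon$. Otherwise $s=O(\sqrt\epsilon)$, so $s\le s_0$ and $D_\epsilon\asymp\Delta\asymp1$. The hypothesis then makes $s/\sqrt\alpha$ a large multiple of $\sqrt\epsilon$, and Eq.~\eqref{shallow} gives $T_\epsilon\le2/\alpha$. This proves Eq.~\eqref{law}.

The constants become exact on both sides of $s\asymp\sqrt\epsilon$. Suppose first that $\sqrt\epsilon/\min(1,s)\to0$, and let $t_\epsilon$ solve $L(t_\epsilon)^2=\epsilon$. Then $\kappa D(2t_\epsilon)\le4\kappa D(t_\epsilon)\to0$, so $\theta=L[1+o(1)]$ up to time $2t_\epsilon$. Also $\inf_zF(\lambda z)/F(z)>1$ for each $\lambda>1$, because $F$ is strictly increasing and behaves as a power at both ends. Hence
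\begin{equation}\label{exact}
T_\epsilon/t_\epsilon\to1\quad\text{uniformly in }\alpha .
\end{equation}
The limits $\Delta t\gg1$ and $\Delta t\ll1$ of Eq.~\eqref{L} give
\begin{equation}\label{twolimits}
T_\epsilon\simeq\frac{\sqrt\epsilon}{\alpha\|K^{-1}w\|}\quad\Big(\alpha\ll\frac{\sqrt\epsilon\,\Delta^2}\sigma\Big),\qquad T_\epsilon\simeq\Big(\frac{2\sqrt\epsilon}{\sigma\alpha}\Big)^{1/2}\quad\Big(\alpha\gg\frac{\sqrt\epsilon\,\Delta^2}\sigma\Big).
\end{equation}
By Jensen's inequality, $\|K^{-1}w\|$ lies between $\sigma/(r\Delta)$ and $\sigma/\Delta$.

Suppose instead that $\epsilon\to0$ and $s/\sqrt\epsilon\to0$. Equation~\eqref{Dlow}, with $D\le2\alpha t/\Delta$, gives $T_\epsilon\ge[1-o(1)]T_B/2$. Define
\[
\alpha_*=\frac{\mathcal F_{\max}^2s^2}{16\epsilon}\approx0.27\,\frac{s^2}{\epsilon}.
\]
We use Eq.~\eqref{fresnel} when $\alpha\asymp\alpha_*$, and Eq.~\eqref{shallow} when $\alpha/\alpha_*$ is very small or very large. For each fixed $\lambda>1$, they give in this limit
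\begin{equation}\label{threshold}
T_\epsilon\simeq T_B/2\quad(\alpha\le\alpha_*/\lambda),\qquad T_\epsilon=\infty\quad(\alpha\ge\lambda\alpha_*).
\end{equation}
Table~\ref{tab} combines these results with Eq.~\eqref{limits}.

\begin{table}[h]
\caption{Asymptotically exact time bound $T_\epsilon$ for $\epsilon\to0$, in units of $\hbar/E_r$. Slow and fast are defined by Eq.~\eqref{twolimits} in the first two rows and by Eq.~\eqref{threshold} in the last.}\label{tab}
\begin{ruledtabular}
\begin{tabular}{lcc}
Depth & Slow lattice & Fast lattice\\ \hline
$s\gg1$ & $\sqrt{8\epsilon}\,s^{1/4}/\alpha$ & $(8\epsilon)^{1/4}s^{-1/8}\alpha^{-1/2}$\\
$\sqrt\epsilon\ll s\ll1$ & $\sqrt{512\epsilon}/(s\alpha)$ & $(2\epsilon)^{1/4}\,\tau$\\
$s\ll\sqrt\epsilon$ & $T_B/2$ & $\infty$
\end{tabular}
\end{ruledtabular}
\end{table}

\section{Comparison with the two-state bound}\label{sec5}

Taking $\chi=u_0$ in Eq.~\eqref{duh} gives $\theta\le\sigma X$, that is,
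\begin{equation}
1-P_S(t)\le(4\sigma/s)^2\,(t/\tau)^4 .
\end{equation}
The ratio $\sigma/s$ is bounded, so $t\ll\tau$ is indeed sufficient for the full Hamiltonian. It is not necessary. At fixed depth and small tolerance, $T_\epsilon/\tau$ diverges as $a^{-1/2}$ when $a\to0$. In a deep lattice, $T_\epsilon$ is not a function of the product $aV_0$, and for slow motion it increases with depth.

Reference~\cite{Yin} reports $P_S(\tau)$ between $0.93$ and $0.96$ at $20\,\mathrm{m/s^2}$, and between $0.80$ and $0.84$ at $200\,\mathrm{m/s^2}$. The loss at time $\tau$ thus grows with the acceleration, in qualitative agreement with Eq.~\eqref{L}. Those data lie outside the range of Eq.~\eqref{err}, and their time bound was read from a kink in $\ln P_S$. They are therefore not a quantitative test of Table~\ref{tab}.

The same work proposes $a\ll a_{cl}=k_LV_0/m$ as the condition for trapping and leaves its validity open. Since $a/a_{cl}=\alpha/2s$, Eq.~\eqref{shallow} shows that it is insufficient in a shallow lattice. For $s\,a_{cl}\ll a\ll a_{cl}$, almost all atoms stay at rest in the laboratory for all time. This is the scale that the Landau-Zener formula suggests, now established with every band included.

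Conversely, $T_\epsilon$ is not an escape time. At small $a$ the population leaves $u_0$ because the atom follows the ground state $\hat u_v$ of the moving lattice, where it can remain for many Bloch periods \cite{Nenciu}.

\section{Conclusions}\label{sec6}

The adiabatic condition in an optical lattice of nondecreasing velocity is given by Eq.~\eqref{complete}. It is set by the recent displacement of the lattice and, at small depth, by a product of two-state problems over all Bragg orders. For constant acceleration, Eq.~\eqref{law} gives the time bound up to absolute constants, and Eqs.~\eqref{exact} and \eqref{threshold} give its exact asymptotics.

These results concern noninteracting atoms at zero quasimomentum. The constants in Eqs.~\eqref{main} and \eqref{err} are explicit, but we have not evaluated $s_0$ or the constants in Eqs.~\eqref{product} and \eqref{law}. In the crossover $s\asymp\sqrt\epsilon$, the time bound and the threshold acceleration are determined only as far as Eq.~\eqref{law} fixes them. Interactions and oscillating velocities require further work.

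\end{document}
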